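\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ph}{\widehat P}
\newcommand{\Eh}{\widehat E}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Universality of the Approach to Hyperuniformity in the
One-Dimensional Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
{\bf Keywords:} Facilitated exclusion process, hyperuniformity, Gibbs
states, crossover function, cycle lemma.
\par\medskip
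{\bf AMS subject classifications:} 60K35, 60F05, 82C22, 82C27
\end{flushleft}

\begin{abstract}
At density $1/2-\delta$, $\delta>0$, the one-dimensional Facilitated
Exclusion Process freezes. For a Bernoulli initial state, Goldstein,
Lebowitz, and Speer found the asymptotics of the variance $V(L)$ of the
final number of particles on $L$ sites in three separated ranges of
$L$. We prove one formula which covers these ranges and both
transitions between them. It holds for every asymmetry of the jumps
and for every initial Gibbs state whose interaction has a finite first
moment. If $V_0(L)$ is the initial variance, then uniformly as
$V_0(L)\to\infty$,
\[
 V(L)-\tfrac14(L\bmod2)\simeq
 V_0(L)\,\Phi\bigl(\delta L/\sqrt{V_0(L)}\bigr),
\]
with $\Phi$ an explicit function independent of the initial state and
of the asymmetry. We also find the limiting distribution of the number
of particles. In place of a renewal structure, the proof uses a cycle
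lemma for the dynamics and an approximate Wald identity.
\end{abstract}

\section{Introduction\label{intro}}

The Facilitated Exclusion Process (FEP) on $\Z$ is the Markov process
on $\{0,1\}^\Z$ in which any three consecutive sites make the
transitions
\be\label{moves}
 110\to101\quad\text{at rate $p$},\qquad
 011\to101\quad\text{at rate $1-p$}.
\ee
Here $0\le p\le1$; the symmetric case $p=1/2$ is also called the
Conserved Lattice Gas. A configuration without adjacent particles
cannot change and is called {\it frozen}. We start the process in a
translation invariant (TI) state $\mu$ of density $\rho=1/2-\delta$,
$0<\delta<1/2$. For the states considered below it converges almost
surely to a frozen configuration. We write $N(L)$ for the final number
of particles in $\{1,\ldots,L\}$, $V(L)$ for its variance, and $V_0(L)$
for the corresponding variance at time zero.

At the critical density $1/2$ the frozen state is periodic, and hence
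{\it hyperuniform}: its variance grows more slowly than $L$. The way in
which hyperuniformity sets in near the critical density was studied
numerically in higher dimensions in \cite{HL,GLS4}. In one dimension,
for Bernoulli $\mu$, Goldstein, Lebowitz, and Speer
\cite[Theorem~1]{GLS} proved that as $\delta\searrow0$,
\be\label{old}
 V(L)\simeq\begin{cases}
  \frac14,&\text{for odd $L\ll\delta^{-2/3}$,}\\
  \frac23\sqrt{\frac2\pi}\,\delta L^{3/2},
     &\text{for $A(\delta)\ll L\ll\delta^{-2}$,}\\
  \frac14L,&\text{for $L\gg\delta^{-2}$,}\end{cases}
\ee
where $A(\delta)=\delta^{-2/3}$ for odd $L$ and $A(\delta)=1$ for even
$L$. (A relation $\simeq$ ``for $L_1\ll L\ll L_2$'' means that the ratio
of the two sides is as close to 1 as we wish once $\delta$, $L_1/L$,
and $L/L_2$ are small enough.) The ranges in which $L$ is comparable to
$\delta^{-2/3}$ or $\delta^{-2}$ are not covered; see also
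\cite[Remark~2]{GLS4}.

The proof of \eqref{old} rests on an exact solution. For Bernoulli
$\mu$ the pairs of adjacent holes in the final state form a renewal
process with an explicit law \cite{ZC,GLS2}, which does not depend on
$p$ \cite{AGLS}. Exact invariance under changes of the dynamics is also
known for parking models with independent or exchangeable input
\cite{V,MV,N}. More recent work on the FEP treats freezing times
\cite{BEKL} and higher dimensions \cite{ESS,KLS}. As far as we know,
\eqref{old} has not been extended to any correlated initial state.

We show here that \eqref{old} is a special case of a law which needs no
exact solution. For a class of initial states containing all Gibbs
states with pair interaction $O(r^{-\alpha})$, $\alpha>2$, the variance
$V(L)$ is asymptotically a fixed function of $\delta L$, $V_0(L)$, and
the parity of $L$, on all scales at once. We obtain this without
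identifying the limiting measure.

The results are stated in Section~\ref{results}. Section~\ref{measure}
establishes the properties of the limiting measure that we need, and
Section~\ref{proof} contains the proofs of the results.

\section{Statement of the results\label{results}}

A {\it word} is a finite, possibly empty, string of letters. We write
$|w|$ for its length, $uv$ for concatenation, and $\mu(w)$ for the
probability of seeing $w$ on the sites $1,\ldots,|w|$, with
$\mu(\emptyset)=1$. For $c\ge1$, the notation $A=c^{\pm1}B$ means that
$c^{-1}B\le A\le cB$; the notations $e^{\pm a}$ and $C^{\pm k}$ are read
in the same way.

\begin{definition}\label{class}
Let $\kappa(0)\ge\kappa(1)\ge\cdots$ be finite numbers tending to zero.
Then $\G(\kappa)$ is the set of TI probability measures on
$\{0,1\}^\Z$ which give positive probability to every word and satisfy
\be\label{G}
 \mu(uvw)\,\mu(v)=e^{\pm\kappa(|v|)}\mu(uv)\,\mu(vw)
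 \qquad\text{for all words $u,v,w$.}
\ee
\end{definition}

\begin{remark}\label{gibbs}
The Bernoulli measures satisfy \eqref{G} with $\kappa\equiv0$. More
generally, let $(U_A)$ be a TI interaction with
\be\label{moment}
 \sum_{A:\,\min A=0}(1+\mathop{\rm diam}A)\,\|U_A\|_\infty<\infty.
\ee
It has a unique Gibbs state \cite[Section~8.3]{Ge}, the limit of the
finite-volume states with free boundary conditions. This state lies in
$\G(\kappa)$ for
\[
 \kappa(n)=4\sum_{A:\,\min A=0}(\mathop{\rm diam}A-n)^+\,\|U_A\|_\infty.
\]
Indeed, fix $v$ on $\{1,\ldots,n\}$. The terms with $\min A\le0$ and
$\max A>n$ change the energy by at most $\kappa(n)/4$. Without them the
Boltzmann weight is a product of a left and a right factor, and the two
sides of \eqref{G} are equal. The chemical potential does not appear in
$\kappa$, so by varying it we obtain states of all densities within one
class $\G(\kappa)$. No reflection or particle-hole symmetry is assumed.
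\end{remark}

Let $Z$ be a standard normal variable, let $I(u)=E(Z-u)^+$, and define
\begin{align}\label{Phi}
 \Phi(y)&=4y\int_0^1(1-u^2)\,I(yu)\,du\\ \nonumber
 &=1-\frac1{2y^2}+\Bigl(y+\frac1y\Bigr)\frac{e^{-y^2/2}}{\sqrt{2\pi}}
   +\Bigl(\frac1{y^2}-2-y^2\Bigr)P(Z>y).
\end{align}
From \eqref{Phi}, $\Phi(y)/y$ is positive, continuous, and decreasing,
with value $\frac43\sqrt{2/\pi}$ at $y=0$. Writing
$\Phi(y)=4\int_0^y(1-u^2/y^2)I(u)\,du$, we see that $\Phi$ increases to
$4\int_0^\infty I(u)\,du=1$. We set
\be\label{ydef}
 \iota_L=L\bmod2\in\{0,1\},\qquad y=\frac{\delta L}{\sqrt{V_0(L)}}.
\ee

\begin{theorem}\label{main}
Fix $\kappa$ as in Definition~\ref{class}.

\smallskip\noindent
(a) For each $\epsilon>0$ there is a $K$ such that, for all
$p\in[0,1]$, all $\mu\in\G(\kappa)$ of density $\rho<1/2$, and all $L$
with $V_0(L)\ge K$,
\be\label{maineq}
 1-\epsilon<\frac{V(L)-\iota_L/4}{V_0(L)\,\Phi(y)}<1+\epsilon.
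\ee

\smallskip\noindent
(b) For each $\rho_0>0$, $V_0(L)\to\infty$ as $L\to\infty$, uniformly
over $\mu\in\G(\kappa)$ with $\rho_0\le\rho<1/2$. For these states,
therefore, \eqref{maineq} holds for all
$L\ge L_0(\epsilon,\kappa,\rho_0)$.
\end{theorem}

No relation between $L$ and $\delta$ is imposed, and no rate of decay
of $\kappa$. A very weak rate makes $V_0(L)$ asymptotically linear and
gives pure power laws.

\begin{corollary}\label{regimes}
Suppose that $\sum_{n\ge1}\kappa(n)/n<\infty$. For $\mu\in\G(\kappa)$
with $1/4\le\rho<1/2$ the compressibility
$\chi=\lim_{L\to\infty}V_0(L)/L$ exists and lies between two positive
constants depending only on $\kappa$. As $\delta\searrow0$, uniformly
in $\mu$ and $p$,
\be\label{uniform}
 V(L)\simeq\frac{\iota_L}4+\chi L\,\Phi\bigl(\delta\sqrt{L/\chi}\bigr)
 \quad\text{for all odd $L$ and for even $L\gg1$.}
\ee
In particular, for these $L$,
\be\label{new}
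 V(L)\simeq\begin{cases}
 \frac14\iota_L+\frac43\sqrt{\frac{2\chi}\pi}\,\delta L^{3/2},
   &\text{for $L\ll\delta^{-2}$,}\\
 \chi L,&\text{for $L\gg\delta^{-2}$.}\end{cases}
\ee
\end{corollary}

For Bernoulli states $\chi=\rho(1-\rho)\to1/4$, so \eqref{new} contains
\eqref{old}. The hypothesis of the corollary holds whenever
\eqref{moment} remains true with an extra factor
$\log(2+\mathop{\rm diam}A)$, for example for pair interactions
$O(r^{-\alpha})$ with $\alpha>2$. For all these states the exponents
$2/3$, $3/2$, and $2$ are the same, and the initial state enters only
through $\delta$ and $\chi$.

We can also describe the distribution of $N(L)$. Let $B$ be a standard
Brownian motion, and for $x,y\ge0$ put
\be\label{qdef}
 M_y=\max_{0\le t\le1}(B_t+yt),\qquad
 q_y(x)=2\int_0^\infty e^{-2yu}P(M_y>x+u)\,du.
\ee

\begin{theorem}\label{law}
Consider a sequence of triples $(\mu,p,L)$, with $\mu\in\G(\kappa)$ and
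$\rho<1/2$, along which $V_0(L)\to\infty$ and $y\to y_*\in[0,\infty]$.
Let $\Delta=(L/2-N(L))/\sqrt{V_0(L)}$.

\smallskip\noindent
(a) If $y_*<\infty$, then for every $x>0$ and every integer $r\ge2$,
\begin{gather}\label{tail}
 \frac{P(\Delta>x)}y\to q_{y_*}(x),\\ \label{moments}
 \frac{E|L/2-N(L)|^r-2^{-r}\iota_L}{y\,V_0(L)^{r/2}}
 \to m_r(y_*):=r\int_0^\infty x^{r-1}q_{y_*}(x)\,dx.
\end{gather}
If also $y_*>0$, then $\Delta$ converges in distribution to
$(M_{y_*}-\mathcal E)^+$, where $\mathcal E$ is exponential with rate
$2y_*$ and independent of $B$.

\smallskip\noindent
(b) If $y_*=\infty$, then $\Delta-y$ converges in distribution to $Z$,
and $V(L)/V_0(L)\to1$.
\end{theorem}

\begin{remark}
Since $M_0$ is distributed as $|Z|$, we have $q_0=4I$ and
$m_r(0)=2E|Z|^{r+1}/(r+1)$. In the setting of Corollary~\ref{regimes}
the $r$th absolute moment in \eqref{moments}, for odd $L$, thus departs
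from its critical value $2^{-r}$ when $L$ is of order
$\delta^{-2/(r+1)}$. The scale $\delta^{-2/3}$ is particular to the
variance.
\end{remark}

\begin{remark}
The function $\Phi$ is known in queueing theory: $\Phi(\sqrt t)$ is the
weight function found by Whitt and You \cite{WY} for the variance of
the departures from a queue in heavy traffic. A connection is natural
for $p=1$, when the final configuration is read off from the running
maximum of the initial height profile \cite{ZC,GLS2}. For $0<p<1$ the
final configuration is not determined by the initial one.
\end{remark}

\section{The limiting measure for $\mu\in\G(\kappa)$\label{measure}}

Let $\xi$ be the initial configuration, with law $\mu\in\G(\kappa)$,
and put $C=e^{\kappa(0)}$. Let $1_v$ be the indicator that $\xi$ agrees
with $v$ on $\{1,\ldots,|v|\}$. Summing \eqref{G} over $u$ and $w$ and
approximating gives
\be\label{Gf}
 E[X1_vX']\,\mu(v)=e^{\pm\kappa(|v|)}E[X1_v]\,E[1_vX']
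\ee
for nonnegative $X$ and $X'$ depending on the sites $i\le0$ and
$i>|v|$, respectively. For empty $v$ this says that nonnegative
variables on opposite sides of a bond satisfy
\be\label{QB}
 E[XX']=C^{\pm1}E[X]\,E[X'].
\ee
Across a gap the constant improves, by the classical argument of
Doeblin. We need this for general alphabets, with a rate depending only
on $\kappa$.

\begin{lemma}\label{mix}
Consider a stationary sequence in a countable alphabet, all of whose
words have positive probability and satisfy \eqref{G}. If $g\ge1$ and
$X,X'\ge0$ depend on the indices $i\le0$ and $i>g$, respectively, then
\[
 E[XX']=e^{\pm\psi(g)}E[X]\,E[X'],\qquad
 \psi(g)=K_0\Bigl[(1-C^{-1})^{\lfloor\sqrt g\rfloor}
   +\kappa\bigl(\lfloor\sqrt g\rfloor\bigr)\Bigr],
\]
where $K_0$ depends only on $C$.
\end{lemma}

\begin{proof}
Fix a word $w$ and let $f_n(u)=\sum_{|z|=n}\mu(uzw)/(\mu(u)\mu(w))$. It
suffices to show that $|\log f_g|\le\psi(g)$. We have
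$f_n(\emptyset)=1$ and, by \eqref{G},
$f_n(uv)=e^{\pm\kappa(|v|)}f_n(v)$; in particular
$C^{-1}\le f_n\le C$. Let $O_n=\sup f_n-\inf f_n$. In the identity
\[
 f_{n+r}(u)=\sum_{|v|=r}\frac{\mu(uv)}{\mu(u)}\,f_n(uv)
\]
we may replace $f_n(uv)$ by $f_n(v)$ with an error of at most
$C(e^{\kappa(r)}-1)$. For every $u$ the probability vector
$\mu(uv)/\mu(u)$ dominates $\mu(v)/C$. Hence
$O_{n+r}\le(1-C^{-1})O_n+2C(e^{\kappa(r)}-1)$, and so
\[
 |f_g-1|\le O_g\le C(1-C^{-1})^{\lfloor g/r\rfloor}
   +2C^2(e^{\kappa(r)}-1).
\]
Now take $r=\lfloor\sqrt g\rfloor$ and use $|\log f_g|\le C|f_g-1|$.
\end{proof}

We construct the process from independent Poisson clocks, of rates $p$
and $1-p$, attached to each triple of consecutive sites. The dynamics
{\it in an interval}, finite or not, uses only the triples contained in
it. We say that there is a {\it defect} at $i$ if the sites $i$ and
$i+1$ are both empty. The {\it height} $h(w)$ of a word is its number
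of 0's minus its number of 1's. The following three facts are versions
of observations in \cite{AGLS}.

\begin{enumerate}[(D1)]
\item {\it Defects are never created.} The site emptied by a move
\eqref{moves} is left with two occupied neighbors.

\item {\it Cut the lattice at finitely many bonds $(i,i+1)$. There are
defects at all these $i$ for all time if and only if the dynamics in
each of the pieces keeps the end sites of that piece empty for all
time. In this case the cut and uncut evolutions coincide.} Indeed, a
triple which straddles a cut contains both sites of that bond, and its
clocks have no effect while these are empty. Both implications follow
by induction over the rings of these finitely many clocks.

\item {\it In a finite interval, almost surely on the event that the
end sites remain empty, the dynamics freezes.} By reflection we may
assume that $p>0$. A word with empty end sites which is not frozen
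contains $110$, and the move $110\to101$ increases the sum of the
particle positions. So from every state of this finite Markov chain
one can reach a word which is frozen or has an occupied end site.
\end{enumerate}

Let $D$ be the set of sites which carry a defect for all time. The
density is conserved, so at any time the probability of a defect at $0$
is at least $1-2\rho=2\delta$. By (D1), $P(0\in D)\ge2\delta$. By
Lemma~\ref{mix} the joint law of $\xi$ and the clocks is mixing under
translations, and so $D$ is almost surely unbounded in both directions.
By (D2) and (D3) the process converges to a frozen configuration
$\eta$, whose set of defects is $D$. Since $\eta_i\eta_{i+1}=0$,
\be\label{dens}
 1_{\{i\in D\}}=1-\eta_i-\eta_{i+1},\qquad P(i\in D)=2\delta.
\ee
If $i<i'$ are consecutive points of $D$, then $\eta$ reads $0(10)^n$ on
$(i,i']$ for some $n\ge0$, and this word has height 1. No particle
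crosses the bond $(i,i+1)$ when $i\in D$. Thus for any $i<i'$ in $D$,
\be\label{count}
 |D\cap(i,i']|=h(\xi_{i+1}\cdots\xi_{i'}).
\ee

Let $\Ph=P(\,\cdot\mid0\in D)$. Under $\Ph$ we list the points of $D$
as $\cdots<T_{-1}<T_0=0<T_1<\cdots$, and let $W_n$ be the word formed
by the {\it initial} configuration on $(T_{n-1},T_n]$. The sequence
$(W_n)$ is stationary under $\Ph$, because translation by $T_1$ is the
transformation induced on $\{0\in D\}$ by the shift.

For a nonempty word $w$ let $a(w)$ be the probability that the dynamics
in $\{1,\ldots,|w|\}$, started from $w$, has empty end sites at all
times $t\ge0$. Define $a_-$ and $a_+$ in the same way for
configurations on left and right half-lines, and set
\[
 \lambda(w)=\frac1{2\delta}
 E\Bigl[a_-\bigl((\xi_i)_{i\le0}\bigr)\,1_w\,
   a_+\bigl((\xi_i)_{i>|w|}\bigr)\Bigr].
\]
Different pieces have independent clocks. Thus (D2) and \eqref{count}
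give $\lambda(\emptyset)=1$ and, for $n\ge1$,
\begin{align}\label{palm1}
 \Ph\bigl(T_n=|w|,\ \xi_1\cdots\xi_{|w|}=w\bigr)
  &=a(w)\,\lambda(w)\,1_{\{h(w)=n\}},\\ \label{palm2}
 \Ph(W_1=w_1,\ldots,W_n=w_n)&=\lambda(w_1\cdots w_n)\prod_{j=1}^na(w_j).
\end{align}
In \eqref{palm2} the $w_j$ belong to the countable alphabet
$\{w: h(w)=1,\ a(w)>0\}$, in which the $W_n$ take their values. Using
\eqref{QB} twice in the numerator of $\lambda(w)$ and once in
$2\delta=E[a_-a_+]$, we obtain
\be\label{lam}
 \lambda(w)=C^{\pm3}\mu(w).
\ee

\begin{lemma}\label{blocks}
Under $\Ph$ the sequence $(W_n)$ satisfies the hypotheses of
Lemma~\ref{mix}, with $\kappa$ replaced by $4\kappa$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{palm2} and \eqref{lam}. For fixed $v$,
\eqref{Gf} shows that $\lambda(uvw)$ is within a factor
$e^{\kappa(|v|)}$ of the product of a function of $u$ and a function of
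$w$. Applying this four times gives
$\lambda(uvw)\lambda(v)=e^{\pm4\kappa(|v|)}\lambda(uv)\lambda(vw)$. The
factors $a(w_j)$ from \eqref{palm2} are the same on the two sides of
\eqref{G}. Finally, a concatenation $v$ of $g$ letters of the new
alphabet has $|v|\ge g$, so that $\kappa(|v|)\le\kappa(g)$.
\end{proof}

We have no formula for $a(w)$, which depends on $p$, but its sum over
cyclic shifts is simple. For $p=1$ this is a form of the cycle lemma of
Dvoretzky and Motzkin \cite{DM}. The proof is Pollak's circle argument
for parking functions; related uses of a ring, for random dynamics,
appear in \cite{AGLS,V,MV,N}. We write $S_k=\sum_{i=1}^k(1-2\xi_i)$.

\begin{lemma}\label{cycle}
If $|w|=k$, $h(w)\ge1$, and $w^{(1)},\ldots,w^{(k)}$ are the cyclic
shifts of $w$, then $\sum_{j=1}^ka(w^{(j)})=h(w)$. Consequently, for
all $n,k\ge1$,
\be\label{hit}
 \Ph(T_n=k)=C^{\pm5}\,\frac nk\,P(S_k=n).
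\ee
\end{lemma}

\begin{proof}
For $k\le2$ the word is $0$ or $00$ and the first claim is clear. For
$k\ge3$, run the FEP from $w$ on a ring of $k$ sites; (D1) and (D2)
hold there with the same proofs. The number of defects minus the number
of adjacent occupied pairs is always $h(w)\ge1$, so some defect
survives forever. Cutting at a surviving defect and using (D3), we see
that the ring freezes almost surely. Therefore exactly $h(w)$ defects
survive. By (D2) the probabilities of survival at the $k$ bonds are the
numbers $a(w^{(j)})$, and the first claim follows on taking
expectations.

By \eqref{QB}, $\mu(w^{(j)})=C^{\pm2}\mu(w)$. Summing over the words
with $|w|=k$ and $h(w)=n$, we find
\[
 \sum_wa(w)\mu(w)=\frac1k\sum_w\sum_{j=1}^ka(w^{(j)})\mu(w^{(j)})
 =C^{\pm2}\,\frac nk\sum_w\mu(w).
\]
With \eqref{palm1} and \eqref{lam} this is \eqref{hit}.
\end{proof}

For Bernoulli states $C=1$, and \eqref{hit} is the classical hitting
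time formula for a random walk. In general $C$ may be large, and the
main task is to show that it disappears in the limit.

\medskip\noindent
{\bf Notation:} Besides $\xi$, $\eta$, $D$, $T_n$, and $S_n$, the proofs
use
\[
 \bar S_n=S_n-2\delta n,\qquad b(n)=\sqrt{\Var S_n}=2\sqrt{V_0(n)},
 \qquad b=b(L),
\]
\[
 R=|D\cap\{1,\ldots,L\}|,\qquad H=L-2N(L).
\]
Thus $\Delta=H/b$ and $E(H)=E(R)=2\delta L=yb$.

\section{Proof of the results\label{proof}}

The argument has seven steps.

\begin{enumerate}[{\bf Step 1:}]
\item Introduce the free energy $\Lambda$ of the initial state, and
show that it is asymptotically quadratic on the scale $1/b$.
\item Determine the Laplace transform of $T_n$ in terms of $\Lambda$,
up to a bounded factor.
\item Show that this factor tends to 1.
\item Deduce the asymptotic law of $R$ when $y$ stays bounded.
\item Pass from $R$ to $N(L)$ and identify $\Phi$.
\item Treat the case $y\to\infty$, completing the proofs of
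Theorem~\ref{law} and Theorem~\ref{main}(a).
\item Control the growth of $V_0(L)$, proving Theorem~\ref{main}(b) and
Corollary~\ref{regimes}.
\end{enumerate}

We will use the following form of Fekete's lemma: if
$|x_{m+n}-x_m-x_n|\le c$ for all $m,n\ge1$, then $\bar x=\lim x_n/n$
exists and $|x_n-n\bar x|\le c$ for all $n$.

\step1 The estimates in this step are of a standard type for mixing
sequences (compare \cite{I}). We prove them because we need uniformity
over $\G(\kappa)$. By \eqref{QB} and Fekete's lemma there is, for each
real $\theta$, a number $\Lambda(\theta)$ with
\be\label{Lam1}
 E(e^{\theta S_n})=C^{\pm1}e^{n\Lambda(\theta)},\qquad n\ge0.
\ee
The function $\Lambda$ is convex, $\Lambda(0)=0$, and
$\Lambda(\theta)\ge2\delta\theta$ by Jensen's inequality. So $\Lambda$
is strictly increasing on $[0,\infty)$.

For $g\ge1$, $S_{m+n}$ differs by at most $2g$ from
$S_m+(S_{m+g+n}-S_{m+g})$, which has the same mean. By Lemma~\ref{mix}
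the joint law of the two terms in the latter sum is within a factor
$e^{\psi(g)}$ of the product law. This gives, using Fekete's lemma for
the first line,
\begin{gather}\label{Lam2}
 \bigl|\log E(e^{\theta S_n})-n\Lambda(\theta)\bigr|
   \le\psi(g)+2g|\theta|,\\ \label{add}
 b(m+n)=e^{\pm\psi(g)/2}\sqrt{b(m)^2+b(n)^2}+\zeta,\qquad|\zeta|\le2g.
\end{gather}
With no gap, \eqref{QB} gives $b(m+n)^2\ge(b(m)^2+b(n)^2)/C$, so that
\be\label{mono}
 b(k)^2\le C\,b(n)^2\qquad\text{for $k\le n$.}
\ee

Next suppose that $b(n)\ge1$, and put $t=2Cb(n)$ and
$S^*=\max_{k\le n}|\bar S_k|$. By \eqref{QB}, \eqref{mono}, and
Chebyshev's inequality,
$P(|\bar S_n-\bar S_k|>t\mid\xi_1,\ldots,\xi_k)\le1/4$ for $k\le n$.
Stopping when $|\bar S_k|$ first exceeds $2t$, as in Ottaviani's
inequality, we get
\[
 P(S^*>2t)\le\tfrac43P(|\bar S_n|>t)\le\frac1{3C^2}.
\]
The increments of $\bar S$ are at most 2 in absolute value. Stopping
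when $|\bar S_k|$ first exceeds $l(2t+2)$ and using \eqref{QB} thus
gives
\[
 P\bigl(S^*>(l+1)(2t+2)\bigr)\le C\,P(S^*>2t)\,P\bigl(S^*>l(2t+2)\bigr).
\]
Since $2t+2\le6Cb(n)$, it follows that $P(S^*>6Cl\,b(n))\le3^{-l}$ for
all integers $l\ge0$. Taylor's formula now yields
\be\label{taylor}
 \log E\bigl(e^{\alpha\bar S_n/b(n)}\bigr)
  =\frac{\alpha^2}2+O(|\alpha|^3)
 \qquad\text{for $|\alpha|\le\frac1{12C}$,}
\ee
with an implied constant depending only on $C$.

We claim that along any sequence of pairs $(\mu,L)$ with $b\to\infty$,
and for each real $x$,
\be\label{gauss}
 L\Lambda(x/b)-xy\to\frac{x^2}2,\qquad
 E\bigl(e^{x\bar S_L/b}\bigr)\to e^{x^2/2}.
\ee
For $\theta=x/b$ and $g=\lceil\sqrt b\,\rceil$ the right side of
\eqref{Lam2} tends to zero, so the two statements are equivalent. Fix a
large integer $r$ and let $n=\lfloor L/r\rfloor$. Then
$|b-b(rn)|\le2r$ and $b(rn)\le rb(n)$, so $b(n)\to\infty$. By
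\eqref{add} and induction, $b(rn)/b(n)\to\sqrt r$, and hence
$b(n)/b\to r^{-1/2}$. From \eqref{Lam2} and \eqref{taylor},
\[
 n\bigl(\Lambda(x/b)-2\delta x/b\bigr)=\frac{x^2}{2r}+O(r^{-3/2})+o(1),
\]
where the implied constant depends only on $x$ and $C$. We multiply by
$L/n$, which tends to $r$, and then let $r\to\infty$. This proves
\eqref{gauss}.

\step2 Fix $\theta>0$ and define
\[
 F_n=\Eh\bigl(e^{-\Lambda(\theta)T_n}\bigr),\qquad n\ge0.
\]
We show that
\be\label{wald1}
 F_n=C^{\pm4}e^{-n\theta}.
\ee
Since $T_n=|W_1|+\cdots+|W_n|$, Lemma~\ref{blocks} gives
$F_{m+n}=C^{\pm4}F_mF_n$. Hence $F_n=C^{\pm4}e^{-n\phi}$ for some
$\phi\ge0$. To identify $\phi$, take $\theta'>0$ and use \eqref{hit}:
\[
 \sum_{n\ge1}e^{n\theta'}F_n
 =C^{\pm5}\sum_{k\ge1}\frac{e^{-k\Lambda(\theta)}}k\,
   E\bigl(S_k^+e^{\theta'S_k}\bigr).
\]
The left side is finite exactly when $\theta'<\phi$. On the right,
\[
 E(e^{\theta'S_k})-1\le E\bigl(S_k^+e^{\theta'S_k}\bigr)
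 \le k\,E(e^{\theta'S_k}).
\]
By \eqref{Lam1} and the strict monotonicity of $\Lambda$, the right side
is therefore finite for $\theta'<\theta$ and infinite for
$\theta'>\theta$. So $\phi=\theta$.

\step3 Although \eqref{wald1} contains an unknown factor, its
exponential rate is exact. We combine this with the mixing of $(W_n)$ to
prove the approximate Wald identity
\be\label{wald2}
 \sup_{n\ge0}\Bigl|\log\Eh\bigl(e^{n\theta-\Lambda(\theta)T_n}\bigr)\Bigr|
 \to0\qquad\text{as $\theta\searrow0$,}
\ee
uniformly in $p$ and in $\mu\in\G(\kappa)$ with $\rho<1/2$.

Let $\hat\psi$ be the function which Lemma~\ref{mix} associates with
$4\kappa$, and let $g\ge1$. Write
$e^{-\Lambda(\theta)T_{m+g+n}}=XYX'$, where the three factors come from
the first $m$, the next $g$, and the last $n$ of the words $W_j$. Since
$Y\le1$, Lemmas~\ref{mix} and \ref{blocks} give
\[
 F_{m+g+n}\le\Eh(XX')\le e^{\hat\psi(g)}F_mF_n.
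\]
By iteration $F_{r(n+g)}\le(e^{\hat\psi(g)}F_n)^r$. We take $r$th roots
and let $r\to\infty$, which removes the constant in \eqref{wald1}:
\be\label{lower}
 F_n\ge e^{-\hat\psi(g)-(n+g)\theta}.
\ee
In particular $\Eh(1-Y)=1-F_g\le\hat\psi(g)+2g\theta$. By
Lemma~\ref{blocks}, $(W_n)$ satisfies \eqref{QB} with $C^4$ in place of
$C$. Using this twice on the subtracted term below, we obtain
\[
 F_{m+g+n}=\Eh(XX')-\Eh\bigl(X(1-Y)X'\bigr)\ge\beta F_mF_n,
\]
where
\[
 \beta=e^{-\hat\psi(g)}-C^8\bigl(\hat\psi(g)+2g\theta\bigr).
\]
If $\beta>0$, the same iteration gives
\be\label{upper}
 F_n\le\beta^{-1}e^{-(n+g)\theta}.
\ee
Now choose $g=\lceil\theta^{-1/2}\rceil$. As $\theta\searrow0$ we have
$\hat\psi(g)\to0$, $g\theta\to0$, and $\beta\to1$, at rates depending
only on $\kappa$. Thus \eqref{lower} and \eqref{upper} prove
\eqref{wald2}.

\step4 In this step and the next we consider a sequence as in
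Theorem~\ref{law} with $y_*<\infty$. Let $\tau_x$ be the first time at
which $B_t+y_*t$ reaches $x\ge0$. Recall that
\be\label{tau}
 E(e^{-s\tau_x})=e^{-xz},\qquad\text{where $s=y_*z+z^2/2$, $z>0$.}
\ee
Let $n$ be $\lfloor xb\rfloor$ or $\lceil xb\rceil$, and take
$\theta=z/b$. By \eqref{wald2},
$\Eh(e^{-\Lambda(\theta)T_n})\to e^{-xz}$, and by \eqref{gauss},
$L\Lambda(\theta)\to s$. Laplace transforms of probability measures on
$[0,\infty)$ are equicontinuous at each $s>0$. Hence
$\Eh(e^{-sT_n/L})\to e^{-xz}$ for every $s>0$, that is,
\be\label{Tconv}
 T_n/L\to\tau_x\quad\text{in distribution under $\Ph$.}
\ee

For an integer $n\ge0$, $(R-n)^+$ counts the points of
$D\cap\{1,\ldots,L\}$ whose $n$th successor in $D$ is at most $L$. So
\[
 E(R-n)^+=2\delta\sum_{i=1}^L\Ph(T_n\le L-i)=yb\,\Eh(1-T_n/L)^+.
\]
Using both choices of $n$ in \eqref{Tconv}, we conclude that
\be\label{Gconv}
 G(x):=\frac{E(R/b-x)^+}y\to G_*(x):=E(1-\tau_x)^+.
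\ee
Moreover, \eqref{wald1} with $\theta=1/b$ gives
\be\label{dom}
 G(x)\le\Ph(T_{\lfloor xb\rfloor}\le L)
 \le C^4e^{L\Lambda(1/b)}e^{-\lfloor xb\rfloor/b}\le K_1e^{-x},
\ee
where, by \eqref{gauss}, $K_1$ can be taken constant along the sequence.

We next check that
\be\label{Gq}
 G_*(x)=\int_x^\infty q_{y_*}(x')\,dx'.
\ee
Replace the time horizon 1 by $t$ on both sides and take Laplace
transforms in $t$. By \eqref{tau}, the transform of $E(t-\tau_x)^+$ is
$e^{-xz}/s^2$, and that of $P(\tau_x\le t)$ is $e^{-xz}/s$. The right
side of \eqref{Gq} thus has transform
\[
 \frac2s\int_x^\infty\!\!\int_0^\infty e^{-2y_*u-(x'+u)z}\,du\,dx'
 =\frac{2e^{-xz}}{sz(2y_*+z)}=\frac{e^{-xz}}{s^2}.
\]
Both sides are continuous in $t$, so \eqref{Gq} follows.

The function $G$ is convex, with right derivative $-P(R>xb)/y$, and
$G_*$ is continuously differentiable. Therefore
\be\label{Rtail}
 \frac{P(R>xb)}y\to q_{y_*}(x),\qquad x>0.
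\ee
For integers $r\ge2$, \eqref{Gconv}--\eqref{Gq} and dominated
convergence give
\be\label{Rmom}
 \frac{E(R^r)}{yb^r}=r(r-1)\int_0^\infty x^{r-2}G(x)\,dx\to m_r(y_*).
\ee

\step5 Summing \eqref{dens} over $1\le i\le L$ gives
\[
 H=R+\eta_{L+1}-\eta_1.
\]
Thus $|H-R|\le1$, and \eqref{tail} follows from \eqref{Rtail} and the
continuity of $q_{y_*}$. If $y_*>0$, then
$y_*q_{y_*}(x)=P(M_{y_*}-\mathcal E>x)$ by \eqref{qdef}. Since
$\Delta\ge-1/b$, this gives the stated limit in distribution.

When $R=0$ the values $\eta_1,\ldots,\eta_{L+1}$ alternate, so that
$|H|=\iota_L$. Considering $R=0$ and $R\ge1$ separately, we get
\be\label{parity}
 \bigl||H|^r-R^r-\iota_L\bigr|\le2^rR^{r-1},\qquad r\ge2.
\ee
We have $E(R^{r-1})=O(yb^{r-1})=o(yb^r)$, from $E(R)=yb$ if $r=2$ and
from \eqref{Rmom} if $r>2$. So \eqref{Rmom} and \eqref{parity} imply
\eqref{moments}. This proves Theorem~\ref{law}(a).

It remains to compute $m_2(y_*)=2\int_0^\infty G_*(x)\,dx$. The function
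\[
 y_*+t^{-1/2}I(y_*\sqrt t)
 =\frac{e^{-y_*^2t/2}}{\sqrt{2\pi t}}+y_*P(Z\le y_*\sqrt t)
\]
has Laplace transform
\[
 \frac1{\sqrt{y_*^2+2s}}
 +\frac{y_*}{2s}\Bigl(1+\frac{y_*}{\sqrt{y_*^2+2s}}\Bigr)
 =\frac{y_*+\sqrt{y_*^2+2s}}{2s}=\frac1z,
\]
while $\int_0^\infty E(t-\tau_x)^+dx$ has transform $1/(zs^2)$. Hence
\begin{align*}
 m_2(y_*)&=2\int_0^1(1-t)\bigl(y_*+t^{-1/2}I(y_*\sqrt t)\bigr)\,dt\\
  &=y_*+4\int_0^1(1-u^2)\,I(y_*u)\,du.
\end{align*}
Now $V(L)=E(L/2-N(L))^2-y^2V_0(L)$. By \eqref{moments} and \eqref{Phi},
the quantities $(V(L)-\iota_L/4)/(yV_0(L))$ and $\Phi(y)/y$ therefore
have the same positive limit $m_2(y_*)-y_*$. This includes the case
$y_*=0$. Thus
\be\label{ratio}
 \frac{V(L)-\iota_L/4}{V_0(L)\,\Phi(y)}\to1.
\ee

\step6 Now let $b\to\infty$ and $y\to\infty$. We show that
\be\label{close}
 E(H-S_L)^2=o(b^2).
\ee
Extend $S_k$ to all $k\in\Z$ by $S_0=0$ and $S_k-S_{k-1}=1-2\xi_k$. No
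particle crosses a surviving defect, so there is a function $S^\infty$
with increments $1-2\eta_k$ which equals $S$ on $D$. The sequence
$J_k=S^\infty_k-S_k$ is stationary, and $H-S_L=J_L-J_0$. If $i\le0<i'$
are consecutive points of $D$, then $S_{i'}=S_i+1$ and
$J_0=S_0^\infty\in\{S_i,S_{i'}\}$. Consequently
\[
 -Q-1\le J_0\le Q'+1,\qquad
 Q=\sup_{k\ge0}(-S_k),\quad Q'=\sup_{k\ge0}S_{-k}.
\]
Reflection interchanges $Q$ and $Q'$ and preserves $\G(\kappa)$,
$\delta$, and $b$. It is thus enough to show that $E(Q^2)=o(b^2)$.

Fix $x>0$ and put $\theta=x/b$. By \eqref{gauss}, eventually
$\Lambda(-\theta)\le0$. For an integer $l\ge1$ let $\sigma$ be the first
$k\ge0$ with $S_k=-l$. By \eqref{QB} and \eqref{Lam1},
\begin{align*}
 Ce^{n\Lambda(-\theta)}\ge E(e^{-\theta S_n})
 &\ge C^{-2}e^{\theta l}\sum_{k\le n}P(\sigma=k)\,
    e^{(n-k)\Lambda(-\theta)}\\
 &\ge C^{-2}e^{\theta l}P(\sigma\le n)\,e^{n\Lambda(-\theta)}.
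\end{align*}
Letting $n\to\infty$, we obtain $P(Q\ge l)\le C^3e^{-\theta l}$, and so
$E(Q^2)\le2C^3b^2/x^2$. Since $x$ is arbitrary, \eqref{close} follows.

By \eqref{gauss}, $\bar S_L/b$ converges in distribution to $Z$, and its
variance is 1. As $\Delta-y=\bar S_L/b+(H-S_L)/b$, \eqref{close} proves
Theorem~\ref{law}(b). Since $\Phi(y)\to1$, \eqref{ratio} holds in this
case too.

If Theorem~\ref{main}(a) failed for some $\epsilon$, there would be a
sequence of triples $(\mu,p,L)$ violating \eqref{maineq} with
$V_0(L)\to\infty$. Along a subsequence $y$ would converge in
$[0,\infty]$, contradicting \eqref{ratio}.

\step7 For Theorem~\ref{main}(b) we use the principle that bounded
fluctuations in one dimension force periodicity \cite{AGL}. Suppose
that $b(L)$ stays bounded along a sequence of pairs $(\mu,L)$ with
$L\to\infty$ and $\rho_0\le\rho<1/2$. Let $\mu_*$ be a weak limit point
of these measures. Its density $\rho_*$ lies in $[\rho_0,1/2]$. It is
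mixing, since the conclusion of Lemma~\ref{mix} for cylinder events
passes to the limit. By \eqref{mono} the sums
$\sum_{i=1}^n(\xi_i-\rho_*)$ are bounded in $L^2(\mu_*)$. Any weak limit
point $\Gamma$ of their Ces\`aro means satisfies
$\Gamma-\Gamma\circ\vartheta=\xi_1-\rho_*$, where $\vartheta$ is the
shift. Then $e^{2\pi i\Gamma}$ is an eigenfunction of the shift with
eigenvalue $e^{2\pi i\rho_*}\ne1$, which is impossible for a mixing
measure. Theorem~\ref{main} is now proved.

We turn to Corollary~\ref{regimes}. All estimates below are uniform
over $\mu\in\G(\kappa)$ with $1/4\le\rho<1/2$. Since $b(n)\to\infty$,
\eqref{add} gives $b(2n)^2\ge\frac32b(n)^2$ for large $n$. With
\eqref{mono} and $3/2>\sqrt2$, this implies $b(n)\ge n^{1/4}$ for large
$n$. Taking $m=n$ and $g=\lceil n^{1/8}\rceil$ in \eqref{add}, we get,
for large $n$ and a constant $K_2$,
\[
 \Bigl|\log\frac{b(2n)^2}{2b(n)^2}\Bigr|\le
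 \gamma(n):=K_2\Bigl(\psi\bigl(\lceil n^{1/8}\rceil\bigr)+n^{-1/8}\Bigr).
\]
The hypothesis on $\kappa$ is equivalent to
$\sum_j\kappa(2^j)<\infty$. By the formula for $\psi$ it implies
$\sum_j\gamma(2^j)<\infty$. Since $\gamma$ is decreasing,
$\sum_{j\ge0}\gamma(2^jn)\to0$ as $n\to\infty$. It follows that
\[
 \chi_n=\lim_{j\to\infty}\frac{V_0(2^jn)}{2^jn}
\]
exists in $(0,\infty)$ for each $n$, and that $V_0(n)/(n\chi_n)\to1$
uniformly as $n\to\infty$. For fixed $n$, \eqref{add} gives
$V_0(2^jn)/V_0(2^j)\to n$ as $j\to\infty$, so $\chi_n=\chi$ does not
depend on $n$. The uniform bounds on $\chi$ follow from
$1\le b(n)\le n$ at one fixed large $n$.

Because $\Phi$ increases and $\Phi(y)/y$ decreases,
$\Phi(y)\le\Phi(cy)\le c\,\Phi(y)$ for $c\ge1$. We may therefore replace
$V_0(L)$ by $\chi L$ in \eqref{ydef} and \eqref{maineq}. This proves
\eqref{uniform}, to any given accuracy, for $L\ge L_0$. For odd $L<L_0$,
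\eqref{parity} and $E(R^2)\le2\delta L^2$ show that
$V(L)=1/4+O(\delta L_0^2)$, and the right side of \eqref{uniform} also
tends to $1/4$ as $\delta\searrow0$. Finally, \eqref{new} follows from
the behavior of $\Phi$ at 0 and at $\infty$. \qed

\section{Concluding remarks\label{conclude}}

For Bernoulli states, Lemma~\ref{cycle} also gives the variance exactly.
Here $C=1$, and summing \eqref{hit} over $n$ gives
$\Ph(k\in D)=E(S_k^+)/k=2\delta+E(S_k^-)/k$. By \eqref{dens},
$N(2m)=m-\sum_{j=1}^m1_{\{2j-1\in D\}}$, and hence
\[
 V(2m)=4\delta\rho m+2\delta\sum_{j=1}^{m-1}\frac{m-j}j\,E(S_{2j}^-).
\]
For odd lengths, $V(2m+1)=V(2m)+\rho(1-\rho)$, by the result of
\cite{GLS2} that the truncated correlations at distances $2j-1$ and
$2j$ sum to zero. The generating function of these correlations is
computed in \cite{GLS2} and encodes the same information. It has no
known counterpart for general $\mu\in\G(\kappa)$.

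Some hypothesis on the initial state is necessary. If we start from the
frozen state produced by a Bernoulli measure, then $V(L)=V_0(L)$, and
\eqref{maineq} fails for $L$ of order $\delta^{-2}$. Our hypothesis
leaves out hard-core constraints and pair interactions decaying as
$r^{-\alpha}$ with $1<\alpha\le2$. For the latter the interaction
energy across a bond is unbounded, so the comparison of cyclic shifts
in Lemma~\ref{cycle} is lost. We do not know whether \eqref{uniform}
holds for such interactions at high temperature. Finally, (D2) is a
one-dimensional property, and our method says nothing about the
Fluctuation Conjecture of \cite{GLS,GLS4} for $d\ge2$.

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, S. Goldstein, and J. L. Lebowitz, Bounded
fluctuations and translation symmetry breaking in one-dimensional
particle systems. J. Stat. Phys. {\bf103} (2001), 601--618.

\bibitem{AGLS} A. Ayyer, S. Goldstein, J. L. Lebowitz, and E. R. Speer,
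Stationary states of the one-dimensional facilitated asymmetric
exclusion process. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf59}
(2023), 726--742.

\bibitem{BEKL} O. Blondel, C. Erignoux, S. Kim, and S. Lee, Sharp
freezing time estimates for the subcritical facilitated exclusion
process. arXiv:2606.15233.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements.
Duke Math. J. {\bf14} (1947), 305--313.

\bibitem{ESS} C. Erignoux, A. Shapira, and M. Simon, Scaling relations
for the CLG's critical exponents. arXiv:2511.08074.

\bibitem{Ge} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions},
2nd ed. De Gruyter, Berlin, 2011.

\bibitem{GLS2} S. Goldstein, J. L. Lebowitz, and E. R. Speer, The
discrete-time facilitated totally asymmetric simple exclusion process.
arXiv:2003.04995.

\bibitem{GLS4} S. Goldstein, J. L. Lebowitz, and E. R. Speer, Approach
to hyperuniformity of steady states of facilitated exchange processes.
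arXiv:2401.16505.

\bibitem{GLS} S. Goldstein, J. L. Lebowitz, and E. R. Speer, Approach
to hyperuniformity in the one-dimensional facilitated exclusion
process. Commun. Math. Phys. (2025), doi:10.1007/s00220-025-05441-z;
arXiv:2407.02652.

\bibitem{HL} D. Hexner and D. Levine, Hyperuniformity of critical
absorbing states. Phys. Rev. Lett. {\bf114} (2015), 110602.

\bibitem{I} I. A. Ibragimov, A note on the central limit theorem for
dependent random variables. Theory Probab. Appl. {\bf20} (1975),
135--141.

\bibitem{KLS} S. Kim, S. Lee, and I. Seo, Facilitated exclusion process
in higher dimensions: recurrent structure and transient dynamics.
arXiv:2609.18885.

\bibitem{MV} J.-F. Marckert and Z. Varin, Dispersion models on a
circle: universal properties and asymptotic results. arXiv:2507.00737.

\bibitem{N} P. Nadeau, Bilateral parking procedures. arXiv:2602.17210.

\bibitem{V} Z. Varin, The golf model on $\Z/n\Z$ and on $\Z$.
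arXiv:2401.13380.

\bibitem{WY} W. Whitt and W. You, Heavy-traffic limit of the GI/GI/1
stationary departure process and its variance function. Stochastic
Systems {\bf8} (2018), 143--165.

\bibitem{ZC} L. Zhao and D. Chen, The invariant measures and the
limiting behaviors of the facilitated TASEP. Statist. Probab. Lett.
{\bf154} (2019), 108557.

\end{thebibliography}
\end{document}
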